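\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exple}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{On convolutions of dynamical sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract: A sequence is dynamical if it consists of the values of a
rational function along an orbit of a rational map. Bell and Sun asked
whether dynamical sequences are closed under convolution. We show that the
answer is negative over every algebraically closed field other than
$\overline{\mathbb F}_p$. More precisely, convolution with a given sequence
preserves dynamical sequences if and only if its generating series is
rational. We show also that the convolution of $2^{n^2}$ and $3^{n^2}$
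satisfies no algebraic recurrence. Hence $C^2$-finite sequences and polynomial
recursive sequences are not closed under convolution either.}

\section{Introduction}

The formula
\begin{equation}\label{defconv}
(a*b)_n=\sum_{k=0}^n a_kb_{n-k}
\end{equation}
defines the {\it convolution}, or Cauchy product, of two sequences
$a=(a_n)_{n\geq 0}$ and $b=(b_n)_{n\geq 0}$ with values in a field
$\mathbb K$. It corresponds to the product of their generating series.
We call $a$ {\it rational} if $\sum a_nx^n$ is a rational series, that is, if
$a$ satisfies a linear recurrence with constant coefficients. Rational
sequences are closed under convolution, and so are holonomic sequences, see
\cite{St}. This paper deals with nonlinear recurrences.

Let $\mathbb K$ be algebraically closed. A sequence $a$ is {\it dynamical} if
$$a_n=f(\varphi^n(x_0))$$
for a quasi-projective variety $X$, possibly reducible, rational maps
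$\varphi:X\dashrightarrow X$ and $f:X\dashrightarrow\mathbb A^1$, and a point
$x_0$ whose orbit avoids the indeterminacy loci of $\varphi$ and $f$.
The arithmetic of such sequences is studied in \cite{BCH} and \cite{BHS}.
They include holonomic sequences in characteristic zero, as well as Somos
sequences and elliptic divisibility sequences with finitely many zeros, see
\cite{BS}.

Two subclasses have been studied separately. The {\it polynomial recursive}
sequences of \cite{CMPPS} are obtained by taking polynomial maps $\varphi,f$
on an affine space. The {\it $C^2$-finite} sequences of \cite{JNP} are the
solutions of recurrences
$$u_0(n)a_n+\dots+u_r(n)a_{n+r}=0$$
whose coefficients $u_i$ are rational sequences, with $u_r(n)\neq 0$ for all
$n$.

Bell and Sun \cite{BS} proved that dynamical sequences are closed under
termwise sums and products, partial sums and products, shifts, interlacings
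and several other operations. They left closure under convolution as an open
question, see \cite[Sections 1 and 5]{BS}. The corresponding question for
$C^2$-finite sequences goes back to Jim\'enez-Pastor, Nuspl and Pillwein
\cite{JNP}. I know of no earlier answer to either question. Our main result
determines all sequences by which one can convolve.

\begin{thm}\label{thmmain}
Let $\mathbb K$ be an algebraically closed field which is not the algebraic
closure of a finite field. For a sequence $a$ with values in $\mathbb K$, the
following are equivalent:

\ \ (i) $a*b$ is dynamical for every dynamical sequence $b$.

\ \ (ii) $a$ is rational.
\end{thm}

\begin{cor}\label{corfields}
Dynamical sequences over an algebraically closed field $\mathbb K$ are closed
under convolution if and only if $\mathbb K=\overline{\mathbb F}_p$ for some
prime $p$.
\end{cor}

The failure cannot be repaired by allowing implicit recurrences. Call a
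sequence $c$ {\it difference algebraic} if there is a non-zero polynomial $P$
such that
\begin{equation}\label{eqrec}
P(c_n,c_{n+1},\dots,c_{n+r})=0
\end{equation}
for all large $n$, compare \cite{CMPPS} and \cite{Te}. Every dynamical
sequence is difference algebraic. At the other extreme, call $c$
{\it generic} if, for every $r$ and every non-zero $P$, equation
(\ref{eqrec}) has only finitely many solutions $n$.

Theorem \ref{thmmain} follows from a dichotomy in which $a$ need not satisfy
any recurrence. Here $h$ denotes the logarithmic Weil height, see Section
\ref{sectheights}.

\begin{thm}\label{thmdich}
Let $F$ be a number field, or a function field in one variable over an
arbitrary field. Let $\lambda\in F$ satisfy $h(\lambda)>0$, and let $d\geq 2$
be an integer which is not a power of the characteristic of $F$. Let $a$ be a
sequence in $F$ with $h(a_n)=o(d^n)$. Then the sequence
$$c_n=\sum_{k=0}^n a_{n-k}\lambda^{d^k}$$
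is dynamical over $\overline F$ if $a$ is rational, and is generic otherwise.
\end{thm}

\begin{exple}{\rm
The sequences $n!$ and $2^{2^n}$ are polynomial recursive. Their convolution
$2,\,6,\,24,\,292,\,65896,\dots$ is generic.}
\end{exple}

The hypothesis $h(a_n)=o(d^n)$ cannot be weakened to $h(a_n)=O(d^n)$, see
Remark \ref{remsharp}.

Doubly exponential growth is not needed for a counterexample. The next result
concerns two $C^2$-finite sequences, each given by a recurrence of order one.

\begin{thm}\label{thmgauss}
Let $\alpha,\beta$ be complex numbers with $1\leq|\alpha|<|\beta|$, and let
$$c_n=\sum_{k=0}^n\alpha^{k^2}\beta^{(n-k)^2}\ .$$

\ \ (i) If $\alpha$ and $\beta$ are multiplicatively dependent, then $c$ is
polynomial recursive and $C^2$-finite.

\ \ (ii) If $\alpha$ and $\beta$ are multiplicatively independent, then $c$ is
generic.
\end{thm}

\begin{exple}{\rm
The sequences $2^{n^2}$ and $3^{n^2}$ are polynomial recursive and
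$C^2$-finite. Their convolution $1,\,5,\,103,\,20405,\dots$ is generic. This
single example shows that the polynomial recursive, the $C^2$-finite, the
dynamical and the difference algebraic sequences of integers all fail to be
closed under convolution.}
\end{exple}

Theorem \ref{thmmain} has consequences for inverses and for the
{\it binomial convolution} $\sum_k\binom nk a_kb_{n-k}$, which corresponds to
the product of exponential generating series.

\begin{cor}\label{corbinom}
Let $\mathbb K$ be algebraically closed of characteristic zero.

\ \ (i) Binomial convolution with $a$ preserves dynamical sequences if and
only if the series $\sum a_nx^n/n!$ is rational. In particular, the binomial
transform $b_n\longmapsto\sum_k\binom nk b_k$ does not preserve them.

\ \ (ii) There is an invertible power series with dynamical coefficients whose
inverse does not have dynamical coefficients.
\end{cor}

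Sections \ref{sectseq} and \ref{sectheights} collect standard facts, among
them a gap principle of Lenstra. Sections \ref{sectpol} and \ref{sectdigits}
show how to find a non-zero term with an isolated exponent in the expansion of
(\ref{eqrec}) into powers of $\lambda$. Theorems \ref{thmmain} and
\ref{thmdich} and both corollaries are proved in Section \ref{sectproofs}.

Section \ref{sectgauss} proves Theorem \ref{thmgauss} by a different method.
Section \ref{sectbell} shows that the exponential associated to binomial
convolution can lead from a rational sequence to one which is not difference
algebraic.

\section{Rational and dynamical sequences}\label{sectseq}

We attach to a sequence $a$ in a field $F$ and to an integer $r\geq 0$ the
vectors
$$A_j=(a_j,a_{j+1},\dots,a_{j+r})\in F^{r+1},$$
with the convention $a_j=0$ for $j<0$.

\begin{prop}\label{propspan}
If $a$ is not rational, then the vectors $A_j$ with $j\geq j_0$ span $F^{r+1}$,
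for all $r$ and $j_0$.
\end{prop}

{\bf Proof} A non-zero linear form vanishing on these vectors is a linear
recurrence with constant coefficients, valid for all large indices.
\hfill$\Box$

\medskip
The properties of being rational, difference algebraic or generic do not change
under an extension of the field $F$. Indeed, one can expand the coefficients of
a relation in a basis of the extension and keep a non-zero component.

The next statement is the argument of ``cancelling polynomials'' of
\cite{CMPPS}, in geometric form.

\begin{prop}\label{propda}
Dynamical sequences are difference algebraic. In particular, they are not
generic.
\end{prop}

{\bf Proof} Set $r=\dim X$. The map
$(f,f\circ\varphi,\dots,f\circ\varphi^r)$ is a morphism into $\mathbb A^{r+1}$
on an open subset of $X$ containing the orbit of $x_0$. Its image has
dimension at most $r$, so it lies in a hypersurface.\hfill$\Box$

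\medskip
The easy half of Theorem \ref{thmmain} is a variant of the closure properties
in \cite{BS}.

\begin{prop}\label{propeasy}
If $a$ is rational and $b$ is dynamical, then $a*b$ is dynamical. In
particular, rational sequences are dynamical.
\end{prop}

{\bf Proof} Write
$\sum a_nx^n=(u_0+\dots+u_sx^s)/(1-v_1x-\dots-v_sx^s)$ with $s\geq 1$. The
sequence $c=a*b$ satisfies
$$c_n=\sum_{i=0}^su_ib_{n-i}+\sum_{i=1}^sv_ic_{n-i}\qquad(n\geq 0),$$
where terms with negative indices are zero. Suppose $b_n=f(x_n)$ with
$x_n=\varphi^n(x_0)$. The points
$$(x_n,\ b_{n-1},\dots,b_{n-s},\ c_{n-1},\dots,c_{n-s})
\in X\times\mathbb A^{2s}$$
then form an orbit of a rational map, and $c_n$ is the value of a rational
function at the $n$-th point. Both are defined wherever $\varphi$ and $f$ are.
For the last assertion, take $b=(1,0,0,\dots)$.\hfill$\Box$

\section{Heights and gaps}\label{sectheights}

Let $F$ be a number field or a function field in one variable over a field $k$.
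It carries a family of normalised absolute values $|\cdot|_v$, trivial on $k$
in the second case, such that
$$\sum_v\log|z|_v=0\quad(z\neq 0),\qquad
|z_1+\dots+z_N|_v\leq N^{\epsilon_v}\max_i|z_i|_v\ .$$
Here $\epsilon_v\geq 0$ vanishes at all non-archimedean places and
$\sum_v\epsilon_v\leq 1$, see \cite[Chapter 1]{BG}. The {\it height} of a tuple
is
$$h(z_1,\dots,z_N)=\sum_v\log\max(1,|z_1|_v,\dots,|z_N|_v)\ .$$
It is at most $h(z_1)+\dots+h(z_N)$.

An infinite finitely generated field is either a number field or a finite
extension of $k(t)$, for some subfield $k$ and some $t$ transcendental over
$k$. It is thus of the above type, and it contains an element of positive
height, namely $2$ or $t$.

\begin{prop}\label{propgrowth}
Let $a$ be dynamical over $\mathbb K$. There is a finitely generated subfield
$F_0\subset\mathbb K$ containing all $a_n$, with the following property. For
every field $F\supset F_0$ of the above type, we have $h(a_n)=O(C^n)$ for some
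constant $C$.
\end{prop}

{\bf Proof} Embed $X$ in a projective space. The domain of $\varphi$ is covered
by finitely many open sets, on each of which $\varphi$ is given by forms of
equal degree without common zero. The same holds for $f$, viewed as a map into
$\mathbb P^1$. Let $F_0$ be generated by the coefficients of all these forms
and by homogeneous coordinates of $x_0$. All points $x_n=\varphi^n(x_0)$ and
all values $a_n$ are then defined over $F_0$.

Let $H_n$ be the projective height of $x_n$, that is, the sum over $v$ of the
logarithm of the largest absolute value of a coordinate. If $\delta\geq 2$
bounds the degrees of our forms, then $H_{n+1}$ and $h(a_n)$ are both at most
$\delta H_n+O(1)$. Hence $h(a_n)=O(\delta^n)$.\hfill$\Box$

\medskip
The following gap principle is due to Lenstra \cite{Le} for number fields, and
extends an argument of Cucker, Koiran and Smale \cite{CKS}. We include the
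proof since we need it for function fields too.

\begin{lem}\label{lemgap}
Let $\lambda\in F^*$ and suppose that $\sum_{i=1}^N\gamma_i\lambda^{e_i}=0$,
with $\gamma_i\in F$ and with integers $e_i$, not necessarily distinct. Suppose
that no $e_i$ lies strictly between two integers $m$ and $m+G$, where
$$G\,h(\lambda)>h(\gamma_1,\dots,\gamma_N)+\log N\ .$$
Then $\sum_{e_i\leq m}\gamma_i\lambda^{e_i}=0$.
\end{lem}

{\bf Proof} Set $M_v=N^{\epsilon_v}\max(1,|\gamma_1|_v,\dots,|\gamma_N|_v)$ and
$$z=\sum_{e_i\leq m}\gamma_i\lambda^{e_i-m}
=-\sum_{e_i\geq m+G}\gamma_i\lambda^{e_i-m}\ .$$
The first expression gives $|z|_v\leq M_v$ if $|\lambda|_v\geq 1$. The second
gives $|z|_v\leq M_v|\lambda|_v^G$ if $|\lambda|_v<1$. If $z\neq 0$, the
product formula yields
$$0\leq\log N+h(\gamma_1,\dots,\gamma_N)-G\,h(\lambda),$$
contrary to the hypothesis.\hfill$\Box$

\section{Polarisation}\label{sectpol}

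The usual polarisation of a polynomial can vanish in positive characteristic.
We use instead the standard variant based on $p$-adic digits.

Let $P\in F[Y_0,\dots,Y_r]$ be non-constant. Set $\mathcal Q=\{1\}$ in
characteristic zero. In characteristic $p$, let $\mathcal Q$ be the set of
powers $1,p,p^2,\dots$ not exceeding $\deg P$. We call the polynomials $Y_i^q$
with $q\in\mathcal Q$ {\it atoms}. Every atom is an additive function on
$F^{r+1}$.

Each monomial of $P$ is a product of atoms. In characteristic $p$ we require
that each atom occurs fewer than $p$ times, which amounts to writing the
exponents in base $p$. The factorisation is then unique. The number of its
factors is the {\it weight} of the monomial. Let $W\geq 1$ be the largest
weight of a monomial of $P$. For $z\in F^{r+1}$, we write $z^{[q]}$ for the
vector of $q$-th powers of its coordinates.

\begin{lem}\label{lempol}
There are $q_1,\dots,q_W\in\mathcal Q$ and a non-zero $W$-linear form $L$ on
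$F^{r+1}$ such that the coefficient of $t_1^{q_1}\cdots t_W^{q_W}$ in
$P(t_1z_1+\dots+t_Wz_W)$ equals
$$L\bigl(z_1^{[q_1]},\dots,z_W^{[q_W]}\bigr)$$
for all $z_1,\dots,z_W\in F^{r+1}$.
\end{lem}

{\bf Proof} Choose a monomial $Y_{i_1}^{q_1}\cdots Y_{i_W}^{q_W}$ of weight $W$
in $P$, written as a product of atoms. Let $\pi\neq 0$ be its coefficient.

Expand $P(\sum t_lz_l)$ using the additivity of atoms. A term is obtained by
choosing a monomial of $P$ and assigning an index $l$ to each of its atoms.
It involves all of $t_1,\dots,t_W$ only if the monomial has weight $W$ and the
assignment is bijective. The required coefficient is therefore a linear
combination of products $\prod_l(z_l)_{m_l}^{q_l}$ with $0\leq m_l\leq r$.
This defines $L$.

The product with $m_l=i_l$ for all $l$ arises only from the chosen monomial.
Its coefficient is $\pi$ times the product of the factorials of the
multiplicities of the atoms. This is non-zero in $F$.\hfill$\Box$

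\begin{cor}\label{corpol}
If $a$ is not rational, then for every $\Lambda\geq 1$ there are indices
$0\leq j_1<\dots<j_W$ with $j_{l+1}-j_l\geq\Lambda$ and
$$L\bigl(A_{j_1}^{[q_1]},\dots,A_{j_W}^{[q_W]}\bigr)\neq 0\ .$$
\end{cor}

{\bf Proof} Raising all entries of a square matrix to the power
$q\in\mathcal Q$ raises its determinant to the power $q$. By Proposition
\ref{propspan}, the vectors $A_j^{[q]}$ with $j\geq j_0$ thus span $F^{r+1}$
for every $j_0$. We can therefore choose $j_1,j_2,\dots$ one after the other,
each as large as we wish, so that the form in the remaining arguments stays
non-zero.\hfill$\Box$

\section{Isolated sums of powers of $d$}\label{sectdigits}

We keep $\mathcal Q$ and $W$ as above. Let $d\geq 2$ be an integer which is not
a power of the characteristic. A pair $(q,j)\in\mathcal Q\times\mathbb Z$ is
then determined by the number $qd^{-j}$. Fix an integer $M\geq 1$ with
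$d^M>W\max\mathcal Q$.

\begin{lem}\label{lemisol}
Let $(q_1,j_1),\dots,(q_W,j_W)\in\mathcal Q\times\mathbb Z$ satisfy
$j_{l+1}-j_l\geq 3M+1$. Set
$$s=\sum_{l=1}^Wq_ld^{-j_l},\qquad J=j_W+(W+1)(M+1)\ .$$
Let $s'=\sum_mq'_md^{-j'_m}$ be a sum over a family of at most $W$ pairs in
$\mathcal Q\times\mathbb Z$, with repetitions allowed. If $|s'-s|\leq d^{-J}$,
then this family is a permutation of $(q_1,j_1),\dots,(q_W,j_W)$.
\end{lem}

{\bf Proof} The {\it digit at position $i$} of a real number $x\geq 0$ is the
residue of $\lfloor d^ix\rfloor$ modulo $d$. We use the following observation.

\smallskip
$(*)$ {\it If $s'$ has a non-zero digit at position $i$, then some $j'_m$ lies
in $[i,i+M]$.}
\smallskip

\noindent Indeed, the terms with $j'_m<i$ contribute a multiple of $d$ to
$d^is'$, and those with $j'_m>i+M$ contribute less than $1$ in total.

Suppose first that $s-d^{-J}\leq s'<s$. For $j_W<i\leq J$, the number $d^is$ is
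a multiple of $d$ and $\lfloor d^is'\rfloor=d^is-1$. All these digits of $s'$
are thus non-zero. By $(*)$, each of $W+1$ disjoint intervals contains some
$j'_m$. This is impossible.

Hence $s\leq s'\leq s+d^{-J}$. Since $s$ is a multiple of $d^{-j_W}$, the
numbers $s$ and $s'$ have the same digits at all positions $i\leq j_W$. As
$1\leq q_l<d^M$, the number $s$ has a non-zero digit in each interval
$(j_l-M,j_l]$. By $(*)$, each of the $W$ disjoint intervals $[j_l-M,j_l+M]$
contains some $j'_m$. The family has therefore exactly $W$ members, and we can
number them so that $|j'_l-j_l|\leq M$.

Set $\delta_l=q'_ld^{-j'_l}-q_ld^{-j_l}$. This is an integer multiple of
$d^{-j_l-M}$, and $|\delta_l|\leq d^{M-j_l}\max\mathcal Q$. If $l$ is the first
index with $\delta_l\neq 0$, then
$$|s'-s|\geq d^{-j_l-M}-Wd^{M-(j_l+3M+1)}\max\mathcal Q
\geq d^{-j_l-M}-d^{-j_l-M-1}>d^{-J}\ .$$
So all $\delta_l$ vanish, and $(q'_l,j'_l)=(q_l,j_l)$ for all $l$.
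\hfill$\Box$

\section{Proofs}\label{sectproofs}

{\bf Proof of Theorem \ref{thmdich}} The sequence $\lambda^{d^n}$ is an orbit
of $z\mapsto z^d$. If $a$ is rational, then $c$ is dynamical by Proposition
\ref{propeasy}.

Suppose that $a$ is not rational, and let $P\in F[Y_0,\dots,Y_r]$ be
non-constant. We have
$$C_n:=(c_n,\dots,c_{n+r})=\sum_{j=-r}^n\lambda^{d^{n-j}}A_j,$$
and we must show that $P(C_n)\neq 0$ for all large $n$. Take
$\mathcal Q,W,q_l,L$ as in Section \ref{sectpol} and $M$ as in Section
\ref{sectdigits}. Corollary \ref{corpol} with $\Lambda=3M+1$ gives indices
$j_1,\dots,j_W$ such that
$$\gamma=L\bigl(A_{j_1}^{[q_1]},\dots,A_{j_W}^{[q_W]}\bigr)\neq 0\ .$$
Define $s$ and $J$ as in Lemma \ref{lemisol}. None of these choices depends on
$n$.

Let $n\geq J$. The value of an atom $Y_i^q$ at $C_n$ is
$$\sum_{j=-r}^na_{j+i}^q\,\lambda^{qd^{n-j}}\ .$$
Multiplying out, without collecting terms, we obtain
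$$P(C_n)=\sum_{\nu=1}^N\gamma_\nu\lambda^{e_\nu},\qquad N=O(n^W)\ .$$
Each $\gamma_\nu$ is zero, or is a coefficient of $P$ times a monomial of
degree at most $\deg P$ in $a_0,\dots,a_{n+r}$. Hence
\begin{equation}\label{eqheight}
h(\gamma_1,\dots,\gamma_N)+\log N
\leq\deg P\sum_{j=0}^{n+r}h(a_j)+O(\log n)=o(d^n)\ .
\end{equation}
Each exponent has the form $e_\nu=d^n\sum_mq'_md^{-j'_m}$, with one pair
$(q'_m,j'_m)$ for each atom of a monomial of $P$.

Set $e=d^ns$ and $G=d^{n-J}$, which are integers. By Lemma \ref{lemisol}, a
term with $|e_\nu-e|\leq G$ comes from the pairs $(q_1,j_1),\dots,(q_W,j_W)$,
each used once, and has $e_\nu=e$. The coefficients of these terms add up to
the coefficient of $t_1^{q_1}\cdots t_W^{q_W}$ in $P(\sum_lt_lA_{j_l})$. This
is $\gamma$, by Lemma \ref{lempol}.

For large $n$, the number $G\,h(\lambda)=d^{-J}h(\lambda)d^n$ exceeds the left
side of (\ref{eqheight}). If $P(C_n)=0$, we can apply Lemma \ref{lemgap} with
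$m=e$ and with $m=e-G$. Subtracting the two conclusions gives
$\gamma\lambda^e=0$, a contradiction.\hfill$\Box$

\begin{rem}\label{remsharp}{\rm
Take $F=\mathbb Q$ and define $a$ by
$\sum a_nx^n=\bigl(\sum 2^{d^n}x^n\bigr)^{-1}$. For $n\geq 1$ we have
$$a_n=\sum(-1)^m\,2^{-m-1}\,2^{d^{k_1}+\dots+d^{k_m}},$$
where the sum is over all compositions $n=k_1+\dots+k_m$. Since
$d^{k_1}+\dots+d^{k_m}\leq d^n$, this gives $h(a_n)=O(d^n)$. The sequence $a$
is not rational, but its convolution with $2^{d^n}$ is $(1,0,0,\dots)$.
The growth hypothesis of Theorem \ref{thmdich} is thus optimal.}
\end{rem}

\begin{rem}{\rm
No growth hypothesis is needed if $\lambda$ is transcendental over the field
$k$ generated by the $a_n$. Indeed, $h(a_n)=0$ in $F=k(\lambda)$. For every
complex sequence which is not rational, the convolution with $\lambda^{2^n}$ is
therefore generic for all but countably many $\lambda\in\mathbb C$.}
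\end{rem}

{\bf Proof of Theorem \ref{thmmain}} Proposition \ref{propeasy} shows that (ii)
implies (i). Assume (i). Taking $b=(1,0,0,\dots)$ shows that $a$ is dynamical.
By the hypothesis on $\mathbb K$, the field $F_0$ of Proposition
\ref{propgrowth} lies in an infinite finitely generated subfield $F$ of
$\mathbb K$. We have $h(a_n)=O(C^n)$ for some $C\geq 1$. Choose $\lambda\in F$
with $h(\lambda)>0$, and a prime $d>C$ different from the characteristic.
By (i), the convolution of $a$ with $\lambda^{d^n}$ is dynamical, so it is not
generic by Proposition \ref{propda}. Theorem \ref{thmdich} shows that $a$ is
rational.\hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{corfields}} Over $\overline{\mathbb F}_p$, the
data of a dynamical sequence are defined over a finite field. The orbit is
finite and the sequence is eventually periodic. Dynamical and rational
sequences thus coincide, and they are closed under convolution.

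Any other algebraically closed field contains a non-zero element $\lambda$
which is not a root of unity. By Theorem \ref{thmmain}, it suffices to check
that the dynamical sequence $\lambda^{2^n}$ is not rational. A linear
recurrence would give a non-zero polynomial $\sum u_iz^{2^i}$ vanishing at the
infinitely many points $z=\lambda^{2^n}$ with $n$ large.\hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{corbinom}} Termwise sums and products of dynamical
sequences are dynamical, as one sees on the product of the two varieties.

The sequences $n!$ and $1/n!$ are dynamical. Hence $(b_n)\mapsto(b_n/n!)$ is a
bijection of the set of dynamical sequences. It transforms binomial convolution
into convolution, so (i) follows from Theorem \ref{thmmain}.

Suppose that (ii) fails, and let $A$ be a series with dynamical coefficients.
If $A(0)\notin\{0,1\}$, then Hua's identity
$$A^2=A-\bigl(A^{-1}+(1-A)^{-1}\bigr)^{-1}$$
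shows that $A^2$ has dynamical coefficients. Adding a constant to $A$ removes
the restriction on $A(0)$. The identity $2AB=(A+B)^2-A^2-B^2$ now contradicts
Corollary \ref{corfields}.\hfill$\Box$

\section{The convolution of $\alpha^{n^2}$ and $\beta^{n^2}$}\label{sectgauss}

Let $\alpha,\beta$ and $c$ be as in Theorem \ref{thmgauss}. We set
$$\mu=\alpha\beta,\qquad\rho=\beta^{-2},\qquad
S_n(y)=\sum_{k=0}^n\mu^{k^2}y^k,$$
so that
\begin{equation}\label{eqcS}
c_n=\beta^{n^2}S_n(\rho^n)\ .
\end{equation}
The polynomials $S_n$ are truncations of the partial theta series
$$T(y)=\sum_{k=0}^\infty\mu^{k^2}y^k\ .$$
Since $|\mu|>1$, this series has radius of convergence zero. Let $\sigma$ be
the automorphism $y\mapsto\mu^2y$ of $\mathbb C((y))$. The series
$T_i=T(\rho^iy)$ satisfy
\begin{equation}\label{eqT}
T_i=1+\mu\rho^iy\,\sigma(T_i)\ .
\end{equation}

Independence statements of the following kind are known in much greater
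generality, see Adamczewski, Dreyfus, Hardouin and Wibmer \cite{ADHW}. We give
a direct proof, using the classical argument of a minimal relation which goes
back to H\"older and Ostrowski.

\begin{prop}\label{propindep}
If $\alpha$ and $\beta$ are multiplicatively independent, then
$T_0,T_1,T_2,\dots$ are algebraically independent over $\mathbb C(y)$.
\end{prop}

{\bf Proof} The numbers $\mu^2$ and $\rho$ are also multiplicatively
independent. For $e=(e_0,\dots,e_r)$, put $|e|=\sum e_i$ and
$w(e)=\sum ie_i$. Order the monomials $Y^e$ by total degree and then
lexicographically.

Suppose that $T_0,\dots,T_r$ are dependent. Choose a relation
$R=\sum u_eY^e$ over $\mathbb C(y)$ whose leading monomial $Y^g$ is as small as
possible, with $u_g=1$. Clearly $|g|\geq 1$. Applying $\sigma$ and using
(\ref{eqT}), we obtain a second relation
$$\sum_e\sigma(u_e)\,(\mu y)^{|g|-|e|}\,\rho^{w(g)-w(e)}
\prod_i(Y_i-1)^{e_i}\ .$$
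It has the same leading term as $R$. By minimality, it equals $R$.

For $|e|=|g|$ this gives $u_e=\rho^{w(g)-w(e)}\sigma(u_e)$. If $y^m$ occurs in
the Laurent expansion of $u_e$, then $\rho^{w(g)-w(e)}\mu^{2m}=1$, so $m=0$ and
$w(e)=w(g)$. Thus every $u_e$ with $|e|=|g|$ is constant, and it vanishes
unless $w(e)=w(g)$.

Choose $i$ with $g_i>0$ and write $Y^g=Y_iY^{g'}$. Among the monomials
$Y_jY^{g'}$, only $Y^g$ can occur in $R$, since the others have different
values of $w$. Comparing the coefficients of $Y^{g'}$ therefore gives
$$u_{g'}=\mu\rho^iy\,\sigma(u_{g'})-g_i\ .$$
By (\ref{eqT}), the series $z=T_i+u_{g'}/g_i$ satisfies
$z=\mu\rho^iy\,\sigma(z)$. Comparing orders at $y=0$ shows that $z=0$. Hence
$T_i$ is rational, which is impossible for a series with radius of convergence
zero.\hfill$\Box$

\begin{lem}\label{lemasymp}
For every fixed $M\geq 1$ we have
$$S_n(\rho^n)=\sum_{k<M}\mu^{k^2}\rho^{nk}+O(|\rho|^{nM})
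\qquad(n\to\infty)\ .$$
\end{lem}

{\bf Proof} Write $|\mu|=|\beta|^\theta$, so that $1\leq\theta<2$. The $k$-th
term of $S_n(\rho^n)$ has absolute value $|\beta|^{\theta k^2-2nk}$, and
$$\theta k^2-2nk=\theta M^2-2nM+(k-M)\bigl(\theta(k+M)-2n\bigr)\ .$$
For large $n$, the last factor is at most $-1$ whenever $M\leq k\leq n$. The
terms with $k\geq M$ are thus bounded by a convergent geometric series with
first term $|\beta|^{\theta M^2}|\rho|^{nM}$ and ratio $1/|\beta|$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thmgauss}} We start with (ii). Put $y_n=\rho^n$.
By (\ref{eqcS}),
$$\beta^{-n^2}c_{n+i}=\beta^{i^2}y_n^{-i}S_{n+i}(\rho^{n+i})\ .$$
Lemma \ref{lemasymp} shows that this sequence has an asymptotic expansion in
powers of $y_n$, given by the Laurent series
$$\Phi_i(y)=\beta^{i^2}y^{-i}T_i(y)\ .$$

Suppose that a non-zero polynomial $P$ satisfies $P(c_n,\dots,c_{n+r})=0$ for
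infinitely many $n$. Let $D$ be its degree and $P_D$ its homogeneous part of
degree $D$. Dividing by $\beta^{Dn^2}$, we get for these $n$
$$P_D\bigl(\beta^{-n^2}c_n,\dots,\beta^{-n^2}c_{n+r}\bigr)
=O\bigl(|\beta|^{-n^2}|y_n|^{-rD}\bigr)\ .$$
The right side is $O(|y_n|^M)$ for every $M$. The left side has the asymptotic
expansion $P_D(\Phi_0,\dots,\Phi_r)$, so this Laurent series is zero. This
contradicts Proposition \ref{propindep}.

For (i), a multiplicative relation between $\alpha$ and $\beta$ can be written
as $\mu^e=\beta^m$ with $(e,m)\neq(0,0)$. Since $|\mu|\geq|\beta|>1$, we may
assume $1\leq e\leq m$. Then $\rho^m=\mu^{-2e}$, and completing the square
gives
$$S_{n+m}(\rho^my)=\mu^{-e^2}y^e\sum_{l=-e}^{n+m-e}\mu^{l^2}y^l\ .$$
The last sum consists of $S_n(y)$ and of $m$ further terms, in each of which
$l$ or $l-n$ is constant. Setting $y=\rho^n$ and using (\ref{eqcS}), we obtain
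\begin{equation}\label{eqdep}
c_{n+m}=\beta^{m^2}\mu^{-e^2}\beta^{2(m-e)n}c_n+w_n\qquad(n\geq 0),
\end{equation}
where $w_n$ is a finite linear combination of sequences $\gamma^{n^2}\delta^n$.

Each such sequence is the first coordinate of an orbit of the polynomial map
$(z,t)\mapsto(zt,\gamma^2t)$, starting at $(1,\gamma\delta)$. Together with
(\ref{eqdep}), this shows that $c$ is polynomial recursive. Each such sequence
is also $C^2$-finite. Sums of $C^2$-finite sequences are $C^2$-finite in
characteristic zero, by \cite{JNP}, so $w$ is $C^2$-finite. Substituting
(\ref{eqdep}) into a recurrence for $w$ gives a recurrence for $c$ of the same
type and with the same leading coefficient.\hfill$\Box$

\section{The Bell numbers}\label{sectbell}

The series $e^x-1$ is the exponential generating series of the rational
sequence $0,1,1,\dots$. Its exponential $e^{e^x-1}=\sum B_nx^n/n!$ defines the
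Bell numbers. Klazar \cite{Kl} proved that $\sum B_nx^n$ satisfies no algebraic
differential equation. Here is the counterpart for recurrences.

\begin{prop}
The sequence of Bell numbers is not difference algebraic. In particular, it is
not dynamical.
\end{prop}

We use Touchard's congruence \cite{To}, which states that
$B_{n+p}\equiv B_{n+1}+B_n\pmod p$ for all primes $p$ and all $n\geq 0$. The
resulting formula for $B_n$ modulo $p$ is classical, see \cite{Wi}.

\medskip
{\bf Proof} Suppose that $P(B_n,\dots,B_{n+r})=0$ for all large $n$. We may
assume that $P\neq 0$ has integer coefficients. Choose a prime
$p>\max(r,\deg P)$ such that $P$ is non-zero modulo $p$.

The polynomial $x^p-x-1$ is irreducible over $\mathbb F_p$. If $\xi$ is a root,
then its roots are the elements $\xi+i$ with $i\in\mathbb F_p$. By Touchard's
congruence, there are unique $z_i\in\mathbb F_p(\xi)$ such that
$$B_n=\sum_{i\in\mathbb F_p}z_i(\xi+i)^n\qquad\hbox{in }\mathbb F_p(\xi)$$
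for all $n$. Taking $p$-th powers gives $z_{i+1}=z_i^p$. Since $B_0=1$, no
$z_i$ is zero.

The linear forms $\ell_j=\sum_iz_i(\xi+i)^jZ_i$ for $0\leq j\leq r$ are thus
independent, by Vandermonde's determinant. Hence
$P(\ell_0,\dots,\ell_r)=\sum_eu_eZ^e$ is a non-zero polynomial of degree less
than $p$, and
$$0=\sum_eu_e\Bigl(\prod_i(\xi+i)^{e_i}\Bigr)^n$$
for all large $n$. The products in parentheses are non-zero and pairwise
distinct, because $\xi$ has degree $p$ over $\mathbb F_p$. A second Vandermonde
determinant shows that all $u_e$ vanish, a contradiction.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ADHW} B. Adamczewski, T. Dreyfus, C. Hardouin, M. Wibmer,
{\it Algebraic independence and linear difference equations},
J. Eur. Math. Soc. {\bf 26} (2024).

\bibitem{BCH} J. P. Bell, S. Chen, E. Hossain,
{\it Rational dynamical systems, $S$-units, and $D$-finite power series},
Algebra Number Theory {\bf 15} (2021).

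\bibitem{BHS} J. P. Bell, F. Hu, M. Satriano,
{\it Height gap conjectures, $D$-finiteness, and a weak dynamical
Mordell--Lang conjecture}, Math. Ann. {\bf 378} (2020).

\bibitem{BS} J. P. Bell, Y. Sun,
{\it Dynamical sequences: closure properties and automatic identity proving},
arXiv:2602.07576 (2026).

\bibitem{BG} E. Bombieri, W. Gubler,
{\it Heights in Diophantine Geometry}, Cambridge University Press (2006).

\bibitem{CMPPS} M. Cadilhac, F. Mazowiecki, C. Paperman, M. Pilipczuk,
G. S\'enizergues, {\it On polynomial recursive sequences},
Proceedings of ICALP 2020.

\bibitem{CKS} F. Cucker, P. Koiran, S. Smale,
{\it A polynomial time algorithm for Diophantine equations in one variable},
J. Symbolic Comput. {\bf 27} (1999).

\bibitem{JNP} A. Jim\'enez-Pastor, P. Nuspl, V. Pillwein,
{\it An extension of holonomic sequences: $C^2$-finite sequences},
J. Symbolic Comput. {\bf 116} (2023).

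\bibitem{Kl} M. Klazar,
{\it Bell numbers, their relatives, and algebraic differential equations},
J. Combin. Theory Ser. A {\bf 102} (2003).

\bibitem{Le} H. W. Lenstra, Jr.,
{\it Finding small degree factors of lacunary polynomials},
in: Number Theory in Progress, Vol. 1, de Gruyter (1999).

\bibitem{St} R. P. Stanley,
{\it Differentiably finite power series},
European J. Combin. {\bf 1} (1980).

\bibitem{Te} B. Teguia Tabuguia,
{\it Computing with D-algebraic sequences}, arXiv preprint.

\bibitem{To} J. Touchard,
{\it Propri\'et\'es arithm\'etiques de certains nombres r\'ecurrents},
Ann. Soc. Sci. Bruxelles A {\bf 53} (1933).

\bibitem{Wi} G. T. Williams,
{\it Numbers generated by the function $e^{e^x-1}$},
Amer. Math. Monthly {\bf 52} (1945).

\end{thebibliography}

\end{document}
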